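\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}[definition]{Condition}

\newcommand{\tr}{{}^\top\!}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fp}{^{\mathbb{F}\cdot p}}
\newcommand{\Gp}{^{\mathbb{G}\cdot p}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ok}{\ \rule{4pt}{6pt}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\begin{center}
\Large Full viability of an expansion of information flow:\\ a correction and a short proof
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
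Abstract
\end{center}
{\itshape
Let $\FF\subset\GG$ be two filtrations, the smaller one having the martingale representation property. A theorem of Song describes, in terms of the drift operator, when every viable market of $\FF$ stays viable in $\GG$. We show by an example with one jump that the sufficiency half of this theorem is false as stated. One condition, on the totally inaccessible stopping times, is missing, and this condition is necessary. With it added, we give a short and self-contained proof of both halves. The proof rests on one formula for the $\GG$ compensator of a jump measure, and it treats accessible and totally inaccessible jumps together.
}

\head{Key words.} Enlargement of filtrations, drift operator, martingale representation property, full viability, local martingale deflator, compensator.

\head{MSC class.} 60G07, 60G44, 60G57.

\section{Introduction}

A market model is called viable when its asset process has a local martingale deflator. For positive assets this is the no-arbitrage condition \texttt{NUPBR} (cf. \cite{TS}). Viability may be lost when the information flow $\FF$ is expanded to a larger flow $\GG$. The expansion is fully viable if no viable market of $\FF$ suffers this loss.

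Assume the martingale representation property in $\FF$. The main result of Song \cite[Theorem 4.3]{Song} asserts that full viability is equivalent to the conjunction of three properties:
\begin{enumerate}
\item the drift in $\GG$ of every $\FF$ local martingale $X$ is $\tr\varphi\centerdot[N,X]\Fp$, for one fixed pair $(N,\varphi)$;
\item this pair satisfies two integrability conditions, (\ref{cont}) and (\ref{jump}) below;
\item at an $\FF$ predictable time, the flow $\GG$ cannot exclude in advance an outcome which is possible for $\FF$ (Condition \ref{P}).
\end{enumerate}
These properties are necessary, but \emph{they are not sufficient}. The flow $\GG$ may also exclude a totally inaccessible jump, by bringing its intensity to zero. The integrability conditions do not detect this, since they involve only the jumps which do occur. Appendix \ref{counter} gives a counterexample. We therefore add the analogue of the third property for totally inaccessible times (Condition \ref{I}) and prove the resulting equivalence (Theorem \ref{main}). It contains the necessity half of Song's theorem unchanged. It contains the sufficiency half under the added condition, which cannot be weakened because full viability implies it.

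The only earlier argument known to us is that of \cite{Song}, which relies on the companion paper \cite{SongMRP}. There the representation process is rebuilt from continuous, accessible and totally inaccessible pieces. A structure equation is solved for each piece, one jump time after another, and a martingale projection property is developed for the converse. None of this is needed here. We keep one representation process $W$ with bounded jumps, and we may take $N=W$. Passing from $\FF$ to $\GG$ multiplies the compensator of the jump measure of $W$ by
$$
\rho(t,x)=1+\tr\varphi_t\,x .
$$
The two non-exclusion conditions make $\rho$ strictly positive. A deflator $\mathcal{E}(-Y)$ can then be written down, with $\Delta Y=1-1/\rho$. Conversely, for any deflator $\mathcal{E}(-Y)$, the function $1/\rho$ is a conditional expectation of $1-\Delta Y$, and the integrability of the jumps follows from Jensen's inequality.

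Several ingredients have earlier sources. That martingale representation allows only finitely many jump sizes at each instant goes back to Jacod \cite[Th\'eor\`eme (4.80)]{Jacod}. The existence of a locally bounded representation process and the necessity of the first property are due to Song \cite{SongMRP}. The common deflator, the quotient $\tr\varphi\Delta N/(1+\tr\varphi\Delta N)$, the formula for the compensator of a single jump and the conditioning of $\Delta Y$ all appear in \cite{Song}. What we need of these results is proved below. Reading an enlargement as a Girsanov transformation is an idea of Yoeurp \cite{Yoeurp}. The function $(1-\sqrt z)^2$ is borrowed from the theory of Hellinger processes \cite[Chapter IV]{JS}, and the kernel argument in Section \ref{proofs} adapts the one used for continuous processes in \cite{DS}. Finally, for initial and progressive enlargements, the loss of viability through an excluded jump was identified by Acciaio, Fontana and Kardaras \cite{AFK}, and for progressive enlargements by Aksamit, Choulli, Deng and Jeanblanc \cite{ACDJ}. Condition \ref{I} expresses this obstruction for a general expansion.

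Statement numbers of \cite{Song} refer to the arXiv version which contains Condition 4.3. We have not compared it with the journal version.

\section{Notations and standard facts}\label{notations}

We work on a probability space $(\Omega,\mathcal{A},\PP)$ with filtrations satisfying the usual conditions, and we put $\mathcal{F}_{0-}=\mathcal{F}_0$. The facts collected here belong to the general theory (cf. \cite{HWY,Jacod,JS}).

\head{Processes.} Vectors are columns and $\tr v$ is the transpose of $v$. A process has a property \emph{on $[0,T]$} if the process stopped at $T$ has it. We write $A\Fp$ for the compensator of $A$ in $\FF$, and $X^c$ for the continuous part of an $\FF$ local martingale $X$. For a stopping time $R$ we put $I_R=\ind_{[R,\infty)}$.

If $M$ is a local martingale and $A$ is predictable with finite variation, then $[M,A]$ is a local martingale (Yoeurp's lemma). A finite adapted increasing process is locally integrable, and a semimartingale is special, if and only if the running supremum of its absolute jumps is locally integrable. In particular, $[M,X]$ has a compensator if $M$ is a local martingale and $X$ is a semimartingale with bounded jumps.

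Put $h(z)=(1-\sqrt z)^2$ for $z\geq0$. This function is convex and lies between two constant multiples of $|1-z|^2\wedge|1-z|$. Hence, for a positive optional process $z$ equal to $1$ outside a thin set,
\begin{equation}\label{hell}
\Big(\sum_{s\leq \cdot}(1-z_s)^2\Big)^{1/2}\ \mbox{is locally integrable}
\iff
\sum_{s\leq \cdot}h(z_s)\ \mbox{is locally integrable}.
\end{equation}
Indeed, each side says that $\sum_{s\le\cdot}(1-z_s)^2$ is finite and $\sup_{s\le\cdot}|1-z_s|$ is locally integrable. Both sides hold when $z=1-\Delta Y$ for a local martingale $Y$ with $\Delta Y<1$.

\head{Stochastic integrals.} The notation $\tr H\centerdot X$ stands for the vector stochastic integral. For a local martingale $X$, a predictable $H$ is $X$-integrable if $(\tr H(\centerdot[X,\tr X])H)^{1/2}$ is locally integrable. The integral is then the limit in probability of the integrals of $H\ind_{\{|H|\leq k\}}$. For a vector process $a\centerdot V$ with $V$ increasing, integrability of $H$ means that $|\tr Ha|\centerdot V$ is finite. Brackets, and integrals of bounded $\FF$ predictable processes, are unchanged by an equivalent change of probability, or by an enlargement of $\FF$ in which the integrators remain semimartingales.

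\head{Random measures.} Let $\mu$ be the jump measure of a $d$-dimensional semimartingale $W$, and $\nu$ its compensator. We write $f*\mu_t=\sum_{s\leq t}f(s,\Delta_sW)\ind_{\{\Delta_sW\neq0\}}$, and $f*\nu$ for the corresponding integral against $\nu$. We use three facts from \cite[Chapter II, \S\S1--2]{JS}.
\begin{itemize}
\item One has $\nu(\dd t,\dd x)=K_t(\dd x)\dd V_t$, with $V$ predictable increasing and $K$ a predictable kernel on $\RR^d\setminus\{0\}$ which integrates $|x|^2\wedge1$.
\item If $W$ is a local martingale with bounded jumps, then $\int x\,\nu(\{t\},\dd x)=0$ for all $t$, and the compensator of $[W,\tr W]$ is $[W^c,\tr W^c]+(x\,\tr x)*\nu$.
\item If $g$ is a predictable function with $\int g(t,x)\nu(\{t\},\dd x)=0$ for all $t$, and $(g^2*\mu)^{1/2}$ is locally integrable, there is a purely discontinuous local martingale null at $0$ with jumps $g(\cdot,\Delta W)\ind_{\{\Delta W\neq0\}}$.
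\end{itemize}
We denote by $\mathcal{R}$ the countable family of open boxes of $\RR^d$ with rational vertices whose closure does not contain $0$. It is stable under intersection, covers $\RR^d\setminus\{0\}$ and generates its Borel sets. For $B\in\mathcal{R}$, the process $\ind_B*\mu$ is a finite counting process.

\section{Three basic notions}

From now on $\FF\subset\GG$ are two filtrations and $T$ is a $\GG$ stopping time.

\subsection{Hypothesis $(H')$ and the drift operator}

Hypothesis $(H')$ on $[0,T]$ requires each $\FF$ local martingale $X$ to be a $\GG$ semimartingale on $[0,T]$. This semimartingale is special, since the supremum of its jumps is locally integrable already in $\FF$. Its predictable finite variation part in $\GG$ is denoted by $\Gamma(X)$, and $\Gamma$ is the \emph{drift operator}.

\subsection{Martingale representation}

A finite dimensional $\FF$ local martingale $W$, null at $0$, is a \emph{representation process} if each $\FF$ local martingale can be written $X_0+\tr H\centerdot W$. The \emph{martingale representation property} of $\FF$ is the existence of such a process.

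\subsection{Deflators and the raw structure condition}

In a given filtration, a \emph{deflator} of an adapted process $S$ is a strictly positive local martingale $Z$, with $Z_0=1$, such that $ZS$ is a local martingale. In that case $S=ZS/Z$ is a semimartingale. The strictly positive local martingales starting at $1$ are the exponentials $Z=\mathcal{E}(-Y)$ of the local martingales $Y$ with $Y_0=0$ and $\Delta Y<1$. For a semimartingale $S$, integration by parts gives $ZS=S_0+S_-\centerdot Z+Z_-\centerdot(S-[Y,S])$. Therefore
\begin{equation}\label{defl}
\mathcal{E}(-Y)\ \mbox{is a deflator of }S\iff S-[Y,S]\ \mbox{is a local martingale}.
\end{equation}
Let $S$ be special, with martingale part $S^m$ and drift $S^v$. By Yoeurp's lemma, the right side of (\ref{defl}) says that $[Y,S^m]$ has compensator $S^v$. In the terminology of \cite{Song}, $S$ then satisfies the \emph{raw structure condition} with \emph{structure connector} $Y$. For special semimartingales this condition is thus the same as the existence of a deflator.

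\section{Main results}

\subsection{The conditions}

The two definitions and the first condition are those of \cite{Song}.

\begin{definition}
The expansion $\FF\subset\GG$ is \emph{fully viable} on $[0,T]$ if every multi-dimensional $\FF$ special semimartingale which has strictly positive components and satisfies the raw structure condition in $\FF$ also satisfies it in $\GG$ on $[0,T]$.
\end{definition}

\begin{definition}
The \emph{drift multiplier assumption} holds on $[0,T]$ if Hypothesis $(H')$ holds there and one can find \emph{factors} $(N,\varphi)$, namely an $\FF$ local martingale $N$ and a $\GG$ predictable process $\varphi$ of the same finite dimension, with the following property. For each $\FF$ local martingale $X$, the compensator $[N,X]\Fp$ exists and, on $[0,T]$, $\varphi$ is integrable with respect to it and
$$
\Gamma(X)=\tr\varphi\centerdot[N,X]\Fp .
$$
\end{definition}

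The integrability conditions on the factors are
\begin{gather}
\tr\varphi(\centerdot[N^c,\tr N^c])\varphi\ \mbox{ is a finite process on }[0,T],\label{cont}\\
\Big(\sum_{0<s\leq\, \cdot\wedge T}\Big(\frac{\tr\varphi_s\Delta_sN}{1+\tr\varphi_s\Delta_sN}\Big)^2\Big)^{1/2}\ \mbox{ is $\GG$ locally integrable}.\label{jump}
\end{gather}

\begin{condition}\label{P}
If $R$ is an $\FF$ predictable stopping time and $\xi\geq0$ is $\mathcal{F}_R$ measurable, the events $\{\EE[\xi|\mathcal{F}_{R-}]>0\}$ and $\{\EE[\xi|\mathcal{G}_{R-}]>0\}$ coincide on $\{R\leq T,R<\infty\}$.
\end{condition}

To state the additional condition, consider the following property of an $\FF$ stopping time $R>0$:
\begin{equation}\label{AC}
\mbox{for every $\GG$ predictable set $C\subset[0,T]$,}\qquad
\ind_C\centerdot I_R\Gp=0\ \Longrightarrow\ \ind_C\centerdot I_R\Fp=0 .
\end{equation}
In words, the $\FF$ compensator of $R$ is absolutely continuous with respect to its $\GG$ compensator on $[0,T]$.

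\begin{condition}\label{I}
Property (\ref{AC}) holds for every $\FF$ totally inaccessible stopping time.
\end{condition}

\subsection{The theorems}

\begin{Thm}\label{main}
Let $\FF$ have the martingale representation property. The following are equivalent.
\begin{enumerate}
\item[(i)] The expansion $\FF\subset\GG$ is fully viable on $[0,T]$.
\item[(ii)] All the $\FF$ local martingales have a common $\GG$ deflator on $[0,T]$.
\item[(iii)] Conditions \ref{P} and \ref{I} hold, and the drift multiplier assumption holds on $[0,T]$ with factors satisfying (\ref{cont}) and (\ref{jump}).
\end{enumerate}
In this case every pair of factors satisfies (\ref{cont}) and (\ref{jump}).
\end{Thm}

The denominators in (\ref{jump}) are strictly positive, by Lemma \ref{density} below. Theorem 4.3 of \cite{Song} is the equivalence of (i) with (iii) deprived of Condition \ref{I}, and Corollary 4.4 of \cite{Song} corresponds to (ii). The next result is the corrected form of \cite[Theorem 4.2]{Song}. It also shows that the connector $D$ plays no role in the hypothesis of that theorem.

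\begin{Thm}\label{withD}
Let $\FF$ have the martingale representation property. Assume Conditions \ref{P} and \ref{I}, and the drift multiplier assumption with factors satisfying (\ref{cont}). Let $S$ be an $\FF$ special semimartingale with structure connector $D$ in $\FF$. Then
\begin{equation}\label{jumpD}
\Big(\sum_{0<s\leq\,\cdot\wedge T}\Big(\frac{\Delta_sD+\tr\varphi_s\Delta_sN}{1+\tr\varphi_s\Delta_sN}\Big)^2\Big)^{1/2}\ \mbox{ is $\GG$ locally integrable}
\end{equation}
if and only if (\ref{jump}) holds. In that case $S$ satisfies the raw structure condition in $\GG$ on $[0,T]$.
\end{Thm}

\section{Reduction to one representation process}

The martingale representation property of $\FF$ is assumed in Sections 5 to 8.

\begin{Lemma}\label{finite}
For a $d$-dimensional representation process $W$, the kernel $K$ can be chosen so that each $K_t$ is carried by at most $d+1$ points. Moreover, there is a representation process whose jumps are bounded by $1/2$.
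\end{Lemma}

\head{Proof.} For $B\in\mathcal{R}$, write $\ind_B*\mu-\ind_B*\nu=\tr H\centerdot W$. Comparing jumps, we get
$$
\ind_B(x)=\nu(\{t\}\times B)+\tr H_t\,x
$$
for $\mu$-almost every $(t,x)$. Both sides are predictable functions, so the equality also holds $\nu$-a.e. As $\mathcal{R}$ is countable, after setting $K=0$ on a predictable $\PP\otimes\dd V$ null set, every $\ind_B$ is $K_t$-a.e. equal to an affine function. If the support of $K_t$ had $d+2$ points, disjoint boxes around them would give $d+2$ indicators which are linearly independent modulo $K_t$. This is impossible, since the affine functions form a space of dimension $d+1$.

It follows that the predictable process $r_t=1+\sum_{k\geq1}\ind_{\{K_t(|x|>k)>0\}}$ is finite, and that $K_t(|x|>r_t)=0$. Hence $|\Delta W|\leq r$. The process $W'=\frac1{2r}\centerdot W$ has jumps bounded by $1/2$, and it is a representation process because $W=2r\centerdot W'$.\ok

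\medskip
We now fix a representation process $W$ with $|\Delta W|\leq1/2$. The symbols $\mu$ and $\nu=K_t(\dd x)\dd V_t$ denote its jump measure and the $\FF$ compensator of that measure, with $K$ as in Lemma \ref{finite}.

\begin{Lemma}\label{extension}
A $\GG$ deflator $Z$ of $W$ on $[0,T]$ is a $\GG$ deflator on $[0,T]$ of every $\FF$ local martingale $X$.
\end{Lemma}

\head{Proof.} By localization and linearity we may assume that $X_t=\EE[\xi|\mathcal{F}_t]$ with $\xi\geq0$ integrable. Let $\tau\leq T$ be a bounded $\GG$ stopping time such that $Z^\tau$ is a martingale, and let $\QQ=Z_\tau\cdot\PP$. Then $W^\tau$ is a $(\QQ,\GG)$ local martingale. It suffices to show, for each such $\tau$, that $X^\tau$ is a $(\QQ,\GG)$ martingale.

Suppose first that $\xi$ is bounded, and write $X=X_0+\tr H\centerdot W$. The process $\tr H(\centerdot[W,\tr W])H=[X,X]$ is locally bounded, so $H$ is $W^\tau$-integrable in $(\QQ,\GG)$. The resulting local martingale is $X^\tau-X_0$, because both are the limit in probability of the integrals of $H\ind_{\{|H|\leq k\}}$. Being bounded, $X^\tau$ is a martingale.

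In general, the martingales $X^k_t=\EE[\xi\wedge k|\mathcal{F}_t]$ increase to $X$, uniformly in $t$ by Doob's inequality. Monotone convergence in $\EE_\QQ[X^k_\tau|\mathcal{G}_t]=X^k_{t\wedge\tau}$ gives $\EE_\QQ[X_\tau|\mathcal{G}_t]=X_{t\wedge\tau}$. Finally, $\EE_\QQ[X_0]=\EE[\xi]<\infty$ because $Z_0=1$.\ok

\head{Choice of the factors.} Let $(N,\varphi)$ be any factors. Write $N=N_0+\zeta\centerdot W$ with $\zeta$ matrix valued, and put $\psi=\tr\zeta\varphi$. Then
$$
\tr\varphi\centerdot[N,X]\Fp=\tr\psi\centerdot[W,X]\Fp,\qquad
\tr\varphi(\centerdot[N^c,\tr N^c])\varphi=\tr\psi(\centerdot[W^c,\tr W^c])\psi,
$$
as one checks on the predictable sets $\{|\zeta|+|\varphi|\leq k\}$, and $\tr\varphi\Delta N=\tr\psi\Delta W$. So $(W,\psi)$ are factors, and (\ref{cont}), (\ref{jump}), (\ref{jumpD}) are the same for both pairs. \emph{We may therefore always take $N=W$.} We do so, and we put $\rho(t,x)=1+\tr\varphi_tx$.

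\section{The jump measure in the expanded filtration}

\begin{Lemma}\label{allR}
Conditions \ref{P} and \ref{I} hold together if and only if (\ref{AC}) holds for every $\FF$ stopping time $R>0$.
\end{Lemma}

\head{Proof.} Let $R>0$ be $\FF$ predictable (Condition \ref{P} is void on $\{R=0\}$). For $E\in\mathcal{F}_R$, let $R_E$ be equal to $R$ on $E$ and to $\infty$ elsewhere. The two compensators of $I_{R_E}$ are $\PP[E|\mathcal{F}_{R-}]I_R$ and $\PP[E|\mathcal{G}_{R-}]I_R$. So (\ref{AC}) for $R_E$ means that
$$
\{\PP[E|\mathcal{G}_{R-}]=0\}\subset\{\PP[E|\mathcal{F}_{R-}]=0\}\quad\mbox{on }\{R\leq T,R<\infty\}.
$$
The reverse inclusion is automatic, since $\mathcal{F}_{R-}\subset\mathcal{G}_{R-}$. Taking $E=\{\xi>0\}$, we see that Condition \ref{P} is exactly (\ref{AC}) for all the times $R_E$. To conclude, recall that the graph of any stopping time is the disjoint union of the graph of a totally inaccessible time and of countably many graphs of times of the form $R_E$.\ok

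\begin{Lemma}\label{density}
Assume the drift multiplier assumption and Conditions \ref{P} and \ref{I}. On $[0,T]$, the function $\rho$ is strictly positive $\nu$-a.e., and the $\GG$ compensator of $\mu$ is $\rho\,\nu$. In particular, $1+\tr\varphi\Delta W>0$ on $[0,T]$.
\end{Lemma}

\head{Proof.} Let $B\in\mathcal{R}$, $A=\ind_B*\mu$ and $X=A-A\Fp$. By Yoeurp's lemma, $[W,X]\Fp=[W,A]\Fp=(x\ind_B)*\nu$. Hence, on $[0,T]$,
\begin{equation}\label{box}
A\Gp=A\Fp+\Gamma(X)=\beta\centerdot V,\qquad\mbox{where }\ \beta_t=\int_B\rho(t,x)K_t(\dd x).
\end{equation}
Let $C=\{\beta\leq0\}\cap[0,T]$. The process $\ind_C\centerdot A\Gp$ is both increasing and decreasing, so it vanishes. By Lemma \ref{allR}, property (\ref{AC}) applies to each of the successive jump times of $A$, and so $\ind_C\centerdot A\Fp=0$. Thus, $\PP\otimes\dd V$-a.e. on $[0,T]$ and for all $B\in\mathcal{R}$ at once,
$$
K_t(B)>0\ \Longrightarrow\ \int_B\rho(t,x)K_t(\dd x)>0 .
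$$
By Lemma \ref{finite}, each point of the support of $K_t$ lies in a box of $\mathcal{R}$ which contains no other such point. Therefore $\rho>0$ $\nu$-a.e. on $[0,T]$.

Now $\rho\,\nu$ is a positive $\GG$ predictable random measure on $[0,T]$. By (\ref{box}) it agrees with the $\GG$ compensator of $\mu$ on the sets $(0,t\wedge T]\times B$, hence on all Borel sets. The $\GG$ predictable set $\{\rho\leq0\}$ is null for this compensator, so it is null for $\mu$.\ok

\section{Proof of Theorems \ref{main} and \ref{withD}}\label{proofs}

Throughout this section, statements about $\GG$ are understood on $[0,T]$.

\subsection{Equivalence of (i) and (ii)}

Assume (i). The $\FF$ local martingales $S_i=\mathcal{E}(W_i)$ are strictly positive and have the connector $0$ in $\FF$. So the vector $S$ has a connector $Y$ in $\GG$, and each $S_i-[Y,S_i]$ is a $\GG$ local martingale. Integrating $1/S_{i-}$, we find that $W_i-[Y,W_i]$ is a $\GG$ local martingale. By (\ref{defl}), $\mathcal{E}(-Y)$ is a deflator of $W$, and Lemma \ref{extension} gives (ii).

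Assume (ii), with common deflator $Z$. Let $S$ be an $\FF$ special semimartingale, positive or not, with an $\FF$ deflator $L$. Both $L$ and $LS$ are $\FF$ local martingales, so $ZL$ and $ZLS$ are $\GG$ local martingales. Hence $ZL$ is a $\GG$ deflator of $S$. The $\GG$ semimartingale $S$ is special because the supremum of its jumps is locally integrable. This proves (i).

\subsection{Sufficient part: (iii) implies (ii)}

Let $g=1-1/\rho$ where $\rho>0$ and $t\leq T$, and $g=0$ elsewhere. By Lemma \ref{density}, the $\GG$ compensator of $\mu$ is $\rho\,\nu$, and
\begin{equation}\label{grho}
g\rho=\tr\varphi\,x\qquad\nu\mbox{-a.e. on }[0,T].
\end{equation}
In particular, $\int g\rho\;\nu(\{t\},\dd x)=\tr\varphi_t\int x\,\nu(\{t\},\dd x)=0$ for $t\leq T$. Condition (\ref{jump}) says that $(g^2*\mu)^{1/2}$ is locally integrable. So there is a purely discontinuous $\GG$ local martingale $Y'$, null at $0$, with jumps $g(\cdot,\Delta W)<1$.

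Let $\widetilde W^c$ be the continuous martingale part of $W$ in $\GG$. Its bracket is the continuous part of $[W,\tr W]$, namely $[W^c,\tr W^c]$. By (\ref{cont}) we can define
$$
Y=\tr\varphi\centerdot\widetilde W^c+Y',\qquad\mbox{so that}\qquad
[Y,W_i]=\tr\varphi\centerdot[W^c,W^c_i]+(g\,x_i)*\mu .
$$
This bracket has a compensator in $\GG$ because $W$ has bounded jumps. By (\ref{grho}),
$$
[Y,W_i]\Gp=\tr\varphi\centerdot[W^c,W^c_i]+(\tr\varphi\,x\,x_i)*\nu=\tr\varphi\centerdot[W,W_i]\Fp=\Gamma(W_i).
$$
Hence $W-[Y,W]$ is a $\GG$ local martingale. By (\ref{defl}) and Lemma \ref{extension}, $\mathcal{E}(-Y)$ is a common deflator.

\subsection{Necessary part: (ii) implies (iii)}

Let $\mathcal{E}(-Y)$ be a common deflator. Every $\FF$ local martingale $X$ is then a $\GG$ semimartingale, which is Hypothesis $(H')$, and (\ref{defl}) gives
\begin{equation}\label{GammaY}
\Gamma(X)=[Y,X]\Gp .
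\end{equation}
Let $A$ be $\FF$ adapted, null at $0$, with $\FF$ locally integrable variation. For $X=A-A\Fp$ we have $X-[Y,X]=(1-\Delta Y)\centerdot A-A\Fp+[Y,A\Fp]$. By (\ref{defl}) and Yoeurp's lemma,
\begin{equation}\label{key}
\big((1-\Delta Y)\centerdot A\big)\Gp=A\Fp .
\end{equation}
All of (iii) will follow from these two identities.

\head{Conditions \ref{P} and \ref{I}.} If $\ind_C\centerdot I_R\Gp=0$, then $\ind_C\centerdot I_R=0$, and (\ref{key}) gives $\ind_C\centerdot I_R\Fp=0$. So (\ref{AC}) holds for every $R>0$, and Lemma \ref{allR} applies.

\head{The drift multiplier assumption.} Choose a $\GG$ predictable increasing process $U$ and $\GG$ predictable densities $b$ and $c$, with $c$ symmetric, such that
$$
\Gamma(W)=b\centerdot U,\qquad [W,\tr W]\Fp=c\centerdot U .
$$
Let $c^+$ be the Moore--Penrose inverse of $c$, which is a Borel function of $c$. Then $\pi=\mathrm{Id}-cc^+$ is the orthogonal projection on the kernel of $c$. It is bounded and predictable, so we may define the $\GG$ semimartingale $M=\pi\centerdot W$.

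By (\ref{key}), the increasing process $(1-\Delta Y)\centerdot[M_i,M_i]$ has the compensator $(\pi c\pi)_{ii}\centerdot U=0$. Since $\Delta Y<1$, this forces $[M_i,M_i]=0$, and hence $[Y,M]=0$. By (\ref{GammaY}), $\pi b\centerdot U=[Y,M]\Gp=0$. In other words, $b=c\varphi$ $\dd U$-a.e., where $\varphi=c^+b$.

Now let $X=X_0+\tr H\centerdot W$ be any $\FF$ local martingale. The compensator $[W,X]\Fp$ exists because $W$ has bounded jumps. On each set $\{|H|\leq k\}$, and therefore everywhere,
$$
\dd[W,X]\Fp=cH\,\dd U,\qquad \dd\Gamma(X)=\tr Hb\,\dd U=\tr\varphi\,cH\,\dd U .
$$
As $\Gamma(X)$ has finite variation, $\varphi$ is $[W,X]\Fp$-integrable. So $(W,\varphi)$ are factors.

\medskip
In the two remaining steps, $(W,\varphi)$ is an arbitrary pair of factors. This will also prove the last assertion of the theorem.

\head{Condition (\ref{cont}).} Identity (\ref{GammaY}) for $X=W^c_i$ reads $\tr\varphi\centerdot[W^c,W^c_i]=[Y,W^c_i]$. So $M=\ind_{\{|\varphi|\leq k\}}\tr\varphi\centerdot W^c$ satisfies $[M,M]=[Y,M]$. The Kunita--Watanabe inequality gives $[M,M]\leq[Y,Y]$. Letting $k\to\infty$, we obtain (\ref{cont}).

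\head{Condition (\ref{jump}).} Put $z=1-\Delta Y$. Applied to $A=\ind_B*\mu$ for $B\in\mathcal{R}$, identity (\ref{key}) shows that the random measure $z\,\mu$ has the $\GG$ compensator $\nu$. By Lemma \ref{density}, $\mu$ has the compensator $\rho\,\nu$, with $\rho>0$. Thus, for every $\GG$ predictable function $f\geq0$,
$$
\EE[(fz)*\mu_T]=\EE[f*\nu_T]=\EE[(f/\rho)*\mu_T].
$$
The measure $f\mapsto\EE[f*\mu_T]$ is $\sigma$-finite on the $\sigma$-algebra of $\GG$ predictable functions. The last display says that, under this measure, $1/\rho$ is the conditional expectation of $z$ given that $\sigma$-algebra. By Jensen's inequality, for every $\GG$ stopping time $\tau\leq T$,
$$
\EE[h(1/\rho)*\mu_\tau]\leq\EE[h(z)*\mu_\tau]\leq\EE\Big[\sum_{s\leq\tau}h(1-\Delta_sY)\Big].
$$
By (\ref{hell}), the right side is finite along a localizing sequence. So $h(1/\rho)*\mu$ is locally integrable, which by (\ref{hell}) again is (\ref{jump}). Theorem \ref{main} is proved.\ok

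\subsection{Proof of Theorem \ref{withD}}

Write $D=\tr J\centerdot W$ and $u(t,x)=1-\tr J_tx$. Since $\Delta D<1$, the $\FF$ predictable function $u$ is positive $\mu$-a.e., hence $\nu$-a.e. The quotient in (\ref{jumpD}) is the value of $1-u/\rho$ at $x=\Delta W$. By (\ref{hell}) and Lemma \ref{density}, (\ref{jumpD}) holds if and only if
$$
\big(h(u/\rho)\,\rho\big)*\nu=(\sqrt\rho-\sqrt u)^2*\nu
$$
is a finite process on $[0,T]$. In the same way, (\ref{jump}) holds if and only if $(\sqrt\rho-1)^2*\nu$ is finite on $[0,T]$. But $(1-\sqrt u)^2*\nu$ is always finite, by (\ref{hell}) applied to $1-\Delta D$ in $\FF$. The triangle inequality in $L^2(\nu)$ gives the equivalence. When (\ref{jump}) holds, Theorem \ref{main} provides a common deflator, and Subsection 7.1 yields the raw structure condition for $S$.\ok

\section{Theorem \ref{main} in practice}

Condition \ref{I} is void when $\FF$ has no totally inaccessible stopping time that is finite with positive probability. For such filtrations, which include the Brownian and the discrete time ones, the theorem of \cite{Song} is true as stated. When $\FF$ is quasi-left-continuous, it is Condition \ref{P} that is automatic, while Condition \ref{I} must be checked. This should be kept in mind when using the restatement of the theorem in \cite[Theorem 2.5]{SongMulti}.

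The proof gives a direct way to make this check. In the sufficient part, the two conditions served only to show that $\rho>0$. So, under the drift multiplier assumption with $N=W$, the expansion is fully viable on $[0,T]$ if and only if, on $[0,T]$,
$$
\rho>0\quad\nu\mbox{-a.e.}\qquad\mbox{and}\qquad
\tr\varphi(\centerdot[W^c,\tr W^c])\varphi+(1-\sqrt\rho)^2*\nu\ \mbox{ is a finite process}.
$$
The positivity has to be tested against $\nu$, that is, on all jumps which are possible for $\FF$. Positivity of $1+\tr\varphi\Delta W$ along the actual path is not enough.

\appendix

\section{A counterexample without Condition \ref{I}}\label{counter}

Let $\sigma$ be exponential with parameter $1$, and let $\FF$ be the augmented natural filtration of $I_\sigma$. Put $N_t=I_{\sigma,t}-t\wedge\sigma$. Every $\FF$ local martingale has the form $X=X_0+H\centerdot N$, with $\int_0^{t\wedge\sigma}|H_s|\dd s<\infty$ for all $t$ (cf. \cite[Theorem III.4.37]{JS}). Let $E=\{\sigma>1\}$, $\mathcal{G}_t=\mathcal{F}_t\vee\{\emptyset,E,E^c,\Omega\}$ and $T=1$.

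\head{The hypotheses of \cite[Theorem 4.3]{Song} hold.} Computing the hazard rate of $\sigma$ given $E$ and given $E^c$, we find that on $[0,1]$
$$
I_\sigma\Gp=\int_0^\cdot\lambda_s\dd s,\qquad
\lambda_s=\frac{1}{1-e^{s-1}}\ \mbox{ if }s\leq\sigma<1,\qquad\lambda_s=0\ \mbox{ otherwise}.
$$
Each path of $\lambda$ is bounded. So, for $X$ as above, $\int_0^1|H_s|\lambda_s\dd s<\infty$, and $H\centerdot(I_\sigma-I_\sigma\Gp)$ is a $\GG$ local martingale on $[0,1]$. Hypothesis $(H')$ follows, with
$$
\Gamma(X)=\int_0^{\cdot\wedge\sigma}(\lambda_s-1)H_s\,\dd s=\varphi\centerdot[N,X]\Fp,\qquad\varphi=\lambda-1 .
$$
This is the drift multiplier assumption. No $\FF$ martingale jumps at a predictable time $R$, so $\mathcal{F}_R=\mathcal{F}_{R-}$ on $\{R<\infty\}$, and Condition \ref{P} holds. Condition (\ref{cont}) holds because $N^c=0$. The sum in (\ref{jump}) has at most one nonzero term, which is $(1-1/\lambda_\sigma)^2\leq1$ on $\{\sigma<1\}$.

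\head{Full viability fails.} The process $S=\mathcal{E}(N)$ is a strictly positive $\FF$ local martingale. On the event $E\in\mathcal{G}_0$, which has probability $e^{-1}$, we have $S_t=e^{-t}$ for $t\leq1$. If $Z$ were a $\GG$ deflator of $S$ on $[0,1]$, then $\ind_EZ(1-S)$ would be a nonnegative local martingale on $[0,1]$, null at $0$, and hence identically zero. But it is strictly positive on $E$ at time $1$.

This disproves the sufficiency half of \cite[Theorem 4.3]{Song}, and also \cite[Theorem 4.2]{Song} (take $D=0$). The loss of viability here is an instance of the results of \cite{AFK} on initial enlargements. What the example adds is that all the hypotheses of \cite{Song} are nevertheless met. Condition \ref{I} fails for $R=\sigma$ and $C=E\times[0,1]$.

\head{Location of the gap.} In the proof of \cite[Lemma 8.1]{Song}, an equation between compensators is multiplied by the density of the $\GG$ compensator with respect to the $\FF$ compensator, and is then evaluated at the jump time. This step cannot be reversed where the density vanishes. In our example the equation to be solved for a predictable process $\kappa$ is $\kappa_s\lambda_s=\lambda_s-1$, for almost every $s\leq\sigma\wedge1$. It can be solved at $s=\sigma$ whenever $\sigma<1$, but on $E$ it reads $0=-1$.

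\end{document}
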